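\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\K}{\mathcal{K}}
\newcommand{\indeg}{\mathit{in}}
\newcommand{\outdeg}{\mathit{out}}

\title{Why Can a King Win a Single-Elimination Tournament?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Suksompong, and Vassilevska Williams proved that a king can win a single-elimination tournament whenever the players who beat it split into three groups, each satisfying a different condition. Their proof refers several cases to two earlier theorems. We give a short proof that uses no earlier result: one greedy pairing rule covers every case, and two of the three conditions become one. We also give a short proof of their theorem that every player can win in the Condorcet Random Model with noise at least $64\ln n/n$. A single probability estimate covers the whole range of the noise.
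\end{abstract}

\section{Introduction}

In a single-elimination (SE) tournament, the players are paired in each round and only the winners continue. An organizer who knows the outcome of every possible match may try to choose the seeding so that a favorite comes out on top. Deciding whether this can be done is the \emph{tournament fixing problem}, which is NP-hard \cite{AGM14}. Much work has therefore gone into conditions that guarantee a winning seeding \cite{VW10,SV11,KV15,KSV17,LPWX26}; see \cite{Suk21} for a survey.

Most of these conditions concern \emph{kings}, the players who reach everyone else in at most two steps. The main structural theorem of Kim, Suksompong, and Vassilevska Williams \cite{KSV17} unifies the conditions of \cite{VW10} and \cite{SV11}. Its proof, however, relies on those results. It treats small tournaments and small out-degrees separately and settles three further cases by citing \cite{VW10,SV11}. For what remains, it checks four invariants of a five-step procedure that builds two matchings and may undo one of the matches.

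\paragraph{Results}
In Section~\ref{sec:structure} we prove this theorem in full and from first principles. The procedure has two steps, never undoes a match, and is the same for every instance. The earlier theorems come out as special cases.

We keep the plan of \cite{VW10,SV11,KSV17}, which is to proceed round by round and use the king's victims greedily against the players who beat it. The simplification has three sources. First, two of the three hypotheses merge into one inequality. Second, we stop the greedy matching before it uses the king's last victim and pair everyone else along a fixed list, which disposes of rematching and leftover players. Third, a short count replaces the appeals to earlier theorems.

In Section~\ref{sec:random} we reprove the result of \cite{KSV17} on the Condorcet Random Model. The proof needs no conditioning and no case distinction on the noise, and it lowers the stated failure probability from $O(n^{-2})$ to $2n^{-4}$.

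\paragraph{Preliminaries and Notation}
A tournament $T=(V,E)$ is an orientation of the complete graph on $n=|V|$ players, where $n$ is a power of two. We write $u\succ v$ if $u$ beats $v$. The number of players that $v$ beats is $\outdeg(v)$. For $U\subseteq V$, the numbers of players of $U$ that $v$ beats and loses to are $\outdeg_U(v)$ and $\indeg_U(v)$. We write $\log$ for $\log_2$.

A player is an \emph{SE winner} if it wins the balanced SE tournament under some seeding. To specify a seeding, it is enough to pair up the survivors of each round in turn.

Given a player $\K$, let $A$ be the set of players that $\K$ beats and $B$ the set of players that beat $\K$. A \emph{guard} of $b\in B$ is a player of $A$ who beats $b$. Thus $b$ has $\indeg_A(b)$ guards, and $\K$ is a king exactly when every player of $B$ has a guard.

\section{Structural Results}
\label{sec:structure}

Vassilevska Williams \cite{VW10} called $\K$ a \emph{superking} if every player of $B$ has at least $\log n$ guards, and proved that superkings are SE winners. Stanton and Vassilevska Williams \cite{SV11} proved the same for a king $\K$ such that fewer than $|A|$ players of $B$ have larger out-degree than $\K$. These are the cases $H=J=\emptyset$ and $I=\emptyset$ of the following theorem.

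\begin{theorem}[{\cite[Theorem 2.1]{KSV17}}]
\label{thm:main}
Let $\K$ be a king, and let $B$ be partitioned into possibly empty sets $H,I,J$ with
\begin{enumerate}
\item $|H|<|A|$,
\item $\indeg_A(i)\ge\log n$ for every $i\in I$,
\item $\outdeg(j)\le|A|$ for every $j\in J$.
\end{enumerate}
Then $\K$ is an SE winner, and a winning seeding can be found in time $O(n^2)$.
\end{theorem}

The idea is that a player of $B$ will lose at most one guard per round, and only in a round in which it beats another player of $B$. The proof in \cite{KSV17} makes this trade for the players of $J$. We make it the only invariant for both $I$ and $J$.

\begin{proof}
Call $b\in B$ \emph{safe} if
\begin{equation}
\label{eq:safe}
\indeg_A(b)>\min\{\outdeg_B(b),\ \log n-1\}.
\end{equation}
The players of $I$ are safe. So is every $j\in J$, because
\[
|A|\ge\outdeg(j)=1+\bigl(|A|-\indeg_A(j)\bigr)+\outdeg_B(j).
\]
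Taking $S=I\cup J$, it suffices to show that $\K$ is an SE winner whenever $B$ is partitioned into sets $H$ and $S$ such that
\begin{itemize}
\item[(a)] every player of $H$ has a guard and every player of $S$ is safe;
\item[(b)] $|H|<|A|$.
\end{itemize}
By (b) we have $A\neq\emptyset$, so $n\ge2$, and $\K$ wins if $n=2$. We proceed by induction and let $n\ge4$. List the players in the order $H,S,A,\K$, with any order inside each set, and form the first round as follows. A player is \emph{free} until it is paired.
\begin{enumerate}
\item Go through $B$ in list order. At the turn of $b$, if at least two players of $A$ are free and $b$ has a free guard, pair $b$ with a free guard.
\item Pair the remaining players consecutively along the list: the first with the second, the third with the fourth, and so on.
\end{enumerate}
Step 1 leaves a player of $A$ free, so the last pair of Step 2 consists of $\K$ and a player of $A$. Hence $\K$ survives. Let $A',B',H',S'$ be the survivors of $A,B,H,S$. We check (a) and (b) for the $n/2$ surviving players.

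\medskip\noindent
\emph{Invariant (a).} Let $b\in B'$, so that $b$ was not paired in Step 1. If all guards of $b$ were paired in Step 1, then they all survive. The right side of \eqref{eq:safe} does not increase, so there is nothing more to check.

Otherwise $b$ had a free guard at its turn, so that guard was the only free player of $A$. Then $b\in S$, since at most $|H|-1\le|A|-2$ pairs precede the turn of a player of $H$. The free guard plays $\K$, every other player of $A$ survives, and the opponent that $b$ beats lies in $B$. The left side of \eqref{eq:safe} therefore drops by one, and both terms of the minimum drop by at least one. So $b$ remains safe.

\medskip\noindent
\emph{Invariant (b).} Safe players have guards, so every player of $B'$ has a guard in $A'$. Since $A'\cup B'\ne\emptyset$, it follows that $A'\neq\emptyset$, and we may assume that $H'\ne\emptyset$. Then $|A|\ge2$, so the first player of $H$ is eliminated in Step 1. Hence $|H|\ge2$ and $|A|\ge3$.

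Let $m\ge1$ be the number of pairs formed in Step 1. The list in Step 2 begins with at most $|H|-1$ players of $H$. It ends with $|A|-m$ players of $A$, followed by $\K$. Thus
\[
|H'|\le\left\lceil\frac{|H|-1}{2}\right\rceil\le\frac{|H|}{2},
\qquad
|A'|\ge m+\left\lfloor\frac{|A|-m-1}{2}\right\rfloor=\left\lfloor\frac{|A|+m-1}{2}\right\rfloor ,
\]
and it is enough to show that $|A'|>|H|/2$.

If $|A|\ge n/2$, then $|H|<n/2$ and $|A'|\ge n/4>|H|/2$. If $|A|<n/2$, then $|S|\ge n-2|A|\ge2$. Some $s\in S$ therefore beats another player of $S$, and so has at least two guards by \eqref{eq:safe}. This forces $m\ge2$: if only one pair precedes the turn of $s$, then $s$ has a free guard and $|A|-1\ge2$ players of $A$ are free, so $s$ is paired too. Hence $|A'|\ge|A|/2>|H|/2$.

\medskip
This completes the induction. A round takes time quadratic in the number of remaining players, and this number halves in each round, so the total time is $O(n^2)$.
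\end{proof}

The partition need not be given in advance, since we may take $H$ to be the set of players of $B$ who are not safe. In this form the theorem says that \emph{a king who loses to fewer unsafe players than it has victims is an SE winner.}

\section{Generative Models for Tournaments}
\label{sec:random}

In the Condorcet Random (CR) Model with noise $p\le1/2$, the players are $1,\dots,n$. Independently for all $i<j$, player $j$ beats player $i$ with probability $p$ and loses to it otherwise. With high probability every player is an SE winner once $p$ exceeds a suitable constant times $\sqrt{\ln n/n}$ \cite{VW10}, and \cite{KSV17} lowered this bound to the optimal order $\ln n/n$. Manurangsi and Suksompong \cite{MS21} extended the latter result to a model in which the probabilities vary from pair to pair. We consider only the CR Model.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{KSV17}}]
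\label{thm:cr}
Let $n$ be sufficiently large, and let $T$ be drawn from the CR Model with $64\ln n/n\le p\le1/2$. With probability at least $1-2n^{-4}$, every player has a winning seeding that can be found in time $O(n^2)$.
\end{theorem}

As in \cite{KSV17}, we split the field into two halves. The favorite wins one half, and a strong player whom the favorite beats wins the other. The change is that we reserve the weakest quarter of the players for the second half. This makes both finalists superkings, for the same reason and for every $p$, so that only a count of two-step paths is needed, as in \cite{VW10}.

\begin{proof}
Let $Q$ consist of the first $n/4$ players, $R$ of the last $n/4$, and $M$ of the $n/2$ in between. Consider the following properties, in which $x$ and $y$ range over distinct players.
\begin{itemize}
\item[(P1)] If $y\notin Q$, then at least $\log n$ players $u\in Q$ satisfy $x\succ u\succ y$.
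\item[(P2)] If $x\in Q$, then at least $\log n$ players $u\in R$ satisfy $x\succ u\succ y$.
\end{itemize}
Fix one of these at most $2n^2$ requirements, and let $Z$ be the number of players $u$ that it counts. There are at least $n/4-1$ candidates $u\notin\{x,y\}$. For each of them, one of the two required wins has probability $1-p$ and the other has probability at least $p$. Different candidates involve disjoint sets of matches. Markov's inequality therefore gives
\[
\Pr[Z<\log n]\le n\,\mathbb{E}\bigl[2^{-Z}\bigr]
\le n\left(1-\frac{p(1-p)}{2}\right)^{n/4-1}
\le n\,e^{-p(1-p)(n-4)/8}\le n^{-6}.
\]
The last step holds for large $n$ because $p(1-p)$ increases on $[0,1/2]$, so that $p(1-p)\ge(64-o(1))\ln n/n$. Thus (P1) and (P2) both hold with probability at least $1-2n^{-4}$.

Assume that they hold, and let $w$ be any player. Let $D$ be the set of players of $Q$ that $w$ beats. It is nonempty by (P1), so we can pick $v\in D$. The set $\{w\}\cup(D\setminus\{v\})$ has at most $n/4$ players. Extend it with players of $M$ to a set $Y$ of size $n/2$, and put $X=V\setminus Y$. Then $X$ contains $v$ and $R\setminus\{w\}$.

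A player of $Y$ who beats $w$ lies in $M$. By (P1) it loses to at least $\log n$ players of $D$, and all of these except possibly $v$ lie in $Y$. Likewise, by (P2), a player of $X$ who beats $v$ loses to at least $\log n$ players of $R$ whom $v$ beats, and all of these except possibly $w$ lie in $X$.

Since $\log n-1=\log(n/2)$, the player $w$ is a superking of $Y$ and $v$ is a superking of $X$. Theorem~\ref{thm:main} with $H=J=\emptyset$ gives seedings, in time $O(n^2)$, under which they win their halves. Then $w$ beats $v$ in the final.
\end{proof}

\end{document}
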